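\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cN}{{\mathcal N}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\lsa}{{\rm lsa}}
\newcommand{\ud}[1]{\langle #1\rangle}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\title{Trinets Encode All Polarised Phylogenetic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A rooted binary phylogenetic tree is determined by its subtrees on three leaves. Huber and Moulton conjectured that, likewise, every recoverable rooted binary phylogenetic network is determined by its trinets. The conjecture is false, and positive results have been confined to special classes such as level-$2$ and orchard networks. We show that it becomes true for all networks once the two arcs into each reticulation can be told apart, for example by unequal inheritance probabilities. The network can then be rebuilt from its trinets in linear time. Under the same assumption, every binary semi-directed network is determined by its quarnets. Both results follow from a theorem stating that encoding can fail only if some subnetwork on two leaves (three in the semi-directed case) has a non-trivial symmetry. Without the extra information the problem is intractable: it is NP-complete to decide whether a complete set of trinets comes from a network, and coNP-complete to decide whether a network is encoded by its trinets. Finally, we show that the problem of Semple and Toft, to decide whether an arbitrary set of trinets is exhibited by an orchard network, is NP-complete.
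\end{abstract}

\maketitle

\section{Introduction}

Phylogenetic networks describe evolutionary histories in which lineages merge as well as split. Large networks are hard to estimate directly, so many methods estimate a network on each small set of taxa and then assemble the pieces. For rooted trees this strategy is sound, because a tree is determined by its subtrees on three leaves and can be rebuilt from them quickly~\cite{aho81}. For networks, the two basic questions are whether the pieces determine the whole, and whether they can be assembled efficiently.

Huber and Moulton~\cite{hub13} proposed trinets, the subnetworks on three leaves, as the pieces. They proved that trinets encode level-$1$ networks and conjectured that they encode all recoverable networks. Van Iersel and Moulton~\cite{ier14} confirmed this for level-$2$ and tree-child networks, and Semple and Toft~\cite{sem21} for orchard networks. In general, however, the conjecture fails. Huber et al.~\cite{hub15} found distinct networks that agree on every proper subset of their leaves, and there are counterexamples of level~$4$~\cite{sem21} and of level~$3$~\cite{ier22a}. Rooted level-$3$ networks are encoded by quarnets, their subnetworks on four leaves~\cite{nip20}. Less is known about semi-directed networks, which are what many current methods infer. Quarnets encode those of level~$2$ but not all those of level~$3$~\cite{hub25}, and Holtgrefe et al.~\cite{hol26} recently showed that five leaves suffice at level~$3$.

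Each of these positive results restricts the shape of the network. Here we impose no restriction on the shape. We show that the only obstruction to encoding is symmetry in the subnetworks, and that one bit of information at each reticulation removes it: it is enough to know which of the two parents is the major one. We also show that, without this bit, both basic questions are computationally hard. Some terminology is needed to state the results. Throughout, $X$ is a finite set with $|X|\ge 2$, and all networks are binary.

\noindent{\bf Phylogenetic networks.} Consider an acyclic directed graph without parallel arcs whose vertices are one {\em root} (in-degree zero, out-degree two), {\em tree vertices} (in-degree one, out-degree two), {\em reticulations} (in-degree two, out-degree one), and {\em leaves} (in-degree one, out-degree zero), the set of leaves being $X$. Every vertex counts as its own ancestor and descendant. A {\em stable ancestor} of $A\subseteq X$ is a vertex lying on every directed path from the root to a leaf in $A$. The stable ancestors of $A$ form a chain, whose lowest member is denoted by $\lsa(A)$. The graph is {\em recoverable} if $\lsa(X)$ is the root, and we then call it a {\em rooted network} on $X$. Nothing above $\lsa(X)$ is visible in any subnetwork, so it is standard to assume recoverability, and we always do.

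A {\em $2$-blob} of a graph is a maximal $2$-edge-connected subgraph joined to the rest of the graph by exactly two edges. A {\em semi-directed network} is a mixed graph without parallel edges or $2$-blobs that is obtained from a rooted network, called a {\em rooting}, by undirecting every arc that does not enter a reticulation and suppressing the root~\cite{hub25, hol26}. A {\em network} is either rooted or semi-directed.

\noindent{\bf Trinets and quarnets.} Let $\cN$ be a network on $X$, and let $A\subseteq X$ with $|A|\ge 2$. If $\cN$ is rooted, its {\em path graph} on $A$ is the union of the directed paths from $\lsa(A)$ to $A$. The network $\cN_A$ {\em exhibited} on $A$ is obtained from the path graph by suppressing vertices of in-degree one and out-degree one, and merging parallel arcs, for as long as possible. If $\cN$ is semi-directed, call a path {\em up-down} if it does not contain both arcs entering any one reticulation. Then $\cN_A$ is obtained from the union of the up-down paths between leaves in $A$ by suppressing vertices of degree two and $2$-blobs, and merging parallel edges, for as long as possible. In both cases $\cN_A$ is a network of the same kind as $\cN$ (see~\cite{hub25} for the semi-directed case).

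The networks $\cN_A$ with $|A|=m$ are the {\em $m$-nets} of $\cN$. For $m=2,3,4$ they are called {\em binets}, {\em trinets} and {\em quarnets}. We say that $\cN$ is {\em encoded} by its $m$-nets if every network $\cN'$ of the same kind with $\cN'_A\cong\cN_A$ for all $m$-element sets $A$ is isomorphic to $\cN$. Isomorphisms always fix each leaf.

A rooted network is {\em orchard}~\cite{erd19, jan21} if it can be reduced to a single vertex by two operations, each followed by suppression: deleting one of two leaves that have the same parent, and deleting an arc that enters a reticulation and whose two ends each have a leaf as a child. Every {\em tree-child} network, one in which each non-leaf vertex has a child that is not a reticulation, is orchard. Our starting point is the following result of Semple and Toft~\cite{sem21}.

\begin{theorem}
\label{st}
An orchard network with at least three leaves and vertex set $V$ is encoded by its trinets, and can be reconstructed from them in time $O(|V|^6)$.
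\end{theorem}

\noindent{\bf Polarised networks.} A network is {\em coloured} if each arc entering a reticulation carries a colour, taken from an arbitrary set. An ordinary network is the case in which all colours are equal. A reticulation of $\cN_A$ is a reticulation of $\cN$, and its two incoming arcs keep their colours, so $\cN_A$ is coloured too. Isomorphisms are required to preserve colours, and a network is {\em rigid} if its only automorphism is the identity.

A coloured network is {\em polarised} if the two arcs entering each reticulation have different colours. The main example is a network whose reticulation arcs carry inheritance probabilities $\gamma$ and $1-\gamma$, as in~\cite{sol16}, with no $\gamma$ equal to $\frac12$. The values themselves are not needed, and the two colours ``major'' and ``minor'' will do. Every network can be polarised. Our main result is the following.

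\begin{theorem}
\label{main}
Let $\cN$ be a coloured network on $X$ with vertex set $V$. Let $k=3$ if $\cN$ is rooted and $k=4$ if $\cN$ is semi-directed, and suppose that $|X|\ge k$.
\begin{enumerate}[{\rm (i)}]
\item If every $(k-1)$-net of $\cN$ is rigid, then $\cN$ is encoded by its $k$-nets, and can be reconstructed from them in polynomial time.
\item The hypothesis of {\rm (i)} holds whenever $\cN$ is polarised. Thus every polarised rooted network is encoded by its trinets, and every polarised semi-directed network is encoded by its quarnets. In the rooted case the reconstruction takes time linear in the total size of the trinets, and so time $O(|X|^3|V|)$.
\end{enumerate}
\end{theorem}

The values of $k$ cannot be lowered, even for trees. The closest precedent we know for distinguishing the two parents of a reticulation is due to Cardona and Pons~\cite{car17}. They recover a restricted class of time-consistent lateral gene transfer networks, up to some redundancy, from three-leaf substructures of a different kind.

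The second theorem shows what happens without colours. In particular, unless ${\rm NP}={\rm coNP}$, the networks encoded by their trinets have no characterisation with short, efficiently checkable certificates.

\begin{theorem}
\label{hard}
Fix $m\ge 3$, and consider uncoloured rooted networks.
\begin{enumerate}[{\rm (i)}]
\item Given one network on each $m$-element subset of $X$, it is NP-complete to decide whether these are the $m$-nets of some network on $X$. Counting such networks up to isomorphism is \#P-hard.
\item It is coNP-complete to decide whether a given network is encoded by its $m$-nets.
\end{enumerate}
\end{theorem}

Earlier hardness results allow incomplete input. It is NP-hard to decide whether an arbitrary set of trinets fits a level-$1$ network~\cite{hub17}, and compatibility of arbitrary, possibly non-binary, binets is at least as hard as graph isomorphism~\cite{ier17}. Semple and Toft~\cite{sem21} asked for an algorithm that decides whether an arbitrary set of trinets is exhibited by an orchard network. The size of an orchard network is not bounded in terms of its number of leaves, so it is not obvious that a finite search suffices.

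\begin{theorem}
\label{orchard}
Given an arbitrary set of uncoloured rooted trinets, it is NP-complete to decide whether some orchard network on the union of their leaf sets exhibits all of them.
\end{theorem}

Section~\ref{exhibit} describes exhibited networks in a way that covers the rooted and semi-directed cases together. Section~\ref{survive} shows that every vertex of a network appears in a $(k-1)$-net, and that its appearances are linked through the $k$-nets. Theorems~\ref{main}, \ref{hard} and~\ref{orchard} are proved in Sections~\ref{proof}, \ref{hardproof} and~\ref{orchardproof}, respectively.

Two remarks on the scope of Theorem~\ref{main} are in order. First, it is a combinatorial statement. It shows that, under any model, a network of arbitrary level is identifiable once its polarised trinets or quarnets are. It does not assert that they are. Second, for uncoloured networks it complements Theorem~\ref{st} and does not contain it, because an orchard network can have a binet that is not rigid.

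\section{Exhibiting Lemmas}
\label{exhibit}

Throughout Sections~\ref{exhibit}--\ref{proof}, $\cN$ is a coloured network on $X$. If $\cN$ is semi-directed, put $G=\cN$ and fix a rooting, to which words such as ``ancestor'' will refer. If $\cN$ is rooted, obtain $G$ by adding a new leaf $\omega$ and an arc from $\omega$ to the root. In both cases $G$ has no parallel edges, and its non-leaf vertices have degree three. Arcs count as edges, and paths need not be directed unless we say so.

We regard each edge as a pair of {\em half-edges}, one at each end. A {\em head} is a half-edge at which an arc enters a reticulation, and it carries the colour of that arc. In the rooted case every half-edge also records whether it is incoming or outgoing. A path is up-down if it does not use two heads at one vertex. In $G$, or in its rooting, such a path consists of two directed paths, possibly trivial, that have only their first vertex in common.

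A {\em sample} is a set of at least two leaves of $G$ which, in the rooted case, contains $\omega$. Samples of sizes two, three and four are {\em pairs}, {\em triples} and {\em quadruples}. Thus triples correspond to $(k-1)$-nets and quadruples to $k$-nets in both cases. We write $A+z$ for $A\cup\{z\}$. For a graph $H$ with leaves and heads, $H\ud{A}$ denotes the union of the up-down paths of $H$ between distinct leaves in $A$.

\begin{lemma}
\label{core}
Let $A$ be a sample.
\begin{enumerate}[{\rm (i)}]
\item If $\cN$ is rooted, then $G\ud{A}$ is the union of the directed paths from $\omega$ to the other leaves in $A$.
\item If $\cN$ is semi-directed, then $G\ud{A}$ is the subgraph of $G$ corresponding to the path graph of the rooting on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Directed paths are up-down, and each arc of an up-down path between leaves in $A$ lies on a directed path ending in $A$. This gives (i).

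For (ii), work in the rooting and put $\ell=\lsa(A)$. An up-down path between two leaves in $A$ consists of two directed paths meeting only in their first vertex $s$. Extending a directed path from the root to $s$ along either of them gives a path containing $\ell$. So $\ell$ is an ancestor of $s$, and the up-down path lies in the path graph.

Conversely, let $(u,v)$ be an arc of the path graph. A vertex meeting all directed paths from $\{\ell,v\}$ to $A$ would be a stable ancestor of $A$ and a descendant of $v$, contrary to the choice of $\ell$. By Menger's theorem there are disjoint directed paths $Q$ from $\ell$ to $A$ and $Q'$ from $v$ to $A$. Take a directed path from $\ell$ to $u$, and let $s$ be its last vertex on $Q$. Its part from $s$ to $u$ avoids $Q'$, by acyclicity. This part, together with $(u,v)$, $Q'$, and the part of $Q$ from $s$ onwards, is an up-down path between two leaves in $A$.
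\end{proof}

In the next lemma it is important that the leaf $z$ does not depend on $B$.

\begin{lemma}
\label{extend}
\begin{enumerate}[{\rm (i)}]
\item Let $d$ be a half-edge at a non-leaf vertex $w$ of $G$. There is a leaf $z\in X$ such that $d$ lies in $G\ud{B+z}$ for every sample $B$ with $w$ in $G\ud{B}$.
\item Suppose that $\cN$ is semi-directed and that $e$ is not a cut-edge of $G$. There is a leaf $z$ such that $e$ lies on a cycle of $G\ud{B+z}$ for every sample $B$ with $e$ in $G\ud{B}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{core}. In the semi-directed case, note that $\ell=\lsa(B+z)$ is an ancestor of $\lsa(B)$, and so of every vertex of $G\ud{B}$.

For (i), if $d$ is outgoing, let $z$ be any leaf reached by a directed path starting with $d$. If $d$ is incoming and $\cN$ is rooted, then $d$ already lies in $G\ud{B}$. If $d$ is incoming and $\cN$ is semi-directed, use recoverability to choose a leaf $z$ of which $w$ is not a stable ancestor. Then $\ell$ is a proper ancestor of $w$. A directed path from the root through $d$ to a leaf in $B$ therefore meets $\ell$ before $d$, and so $d$ lies in the path graph on $B+z$.

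For (ii), regard $e$ as an arc $(u,t)$ of the rooting, choosing either arc if the root subdivides $e$. Let $D$ be the set of vertices that cannot be reached from the root by a directed path avoiding $e$. If $t\notin D$, put $r=t$. Otherwise, $e$ is the only arc entering $D$. As $e$ is not a cut-edge, some arc leaves $D$, and we let $r$ be the vertex it enters. In either case there are two directed paths from the root to $r$, exactly one of which uses $e$. Let $z$ be a leaf descendant of $r$. If $e$ lies in $G\ud{B}$, then $\ell$ is an ancestor of $u$, and so a proper ancestor of $r$. Being a stable ancestor of $z$, it lies on both paths. Their parts from $\ell$ to $r$ lie in the path graph on $B+z$, and exactly one of these parts uses $e$. Hence $e$ lies on a cycle of this path graph.
\end{proof}

Call a graph $H$ of maximum degree three, with leaves and heads, {\em full} if any two leaves are joined by an up-down path and $H$ is the union of these paths. By Lemma~\ref{core} and recoverability, $G$ is full. If $H$ is full, so is $H\ud{A}$. The {\em boundary} of a set $S$ of vertices is the set of edges with exactly one end in $S$. In a full graph, every non-empty set of non-leaf vertices has at least two boundary edges.

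A {\em capsule} of $H$ is a non-empty set $S$ of non-leaf vertices such that $H[S]$ is $2$-edge-connected (a single vertex is allowed) and $S$ has exactly two boundary edges. A capsule is {\em small} if $|S|\le 2$. It is then a vertex of degree two, or two vertices of degree three joined by two parallel edges. A capsule is {\em loose} if both boundary edges are cut-edges which, in the rooted case, separate $\omega$ from all the other leaves. A loose capsule is a $2$-edge-connected component, so distinct loose capsules are disjoint. Small and loose capsules are {\em removable}.

To {\em remove} a capsule, delete it and join the two outer half-edges of its boundary into one edge. Up-down paths between leaves that passed through the capsule now use the new edge, and every such path using the new edge arises in this way. So the new graph is full. The remaining vertices keep all their half-edges. An edge of the new graph is a cut-edge exactly when the edges it came from were, and it then separates the same leaves.

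\begin{lemma}
\label{capsule}
Let $H$ be full.
\begin{enumerate}[{\rm (i)}]
\item Any two capsules of $H$ are disjoint or nested.
\item If $H\ud{B}$ contains a vertex of a capsule $S$ of $H$, then it contains every edge of $H$ incident with $S$. Thus $S$ is a capsule of $H\ud{B}$, and it is loose there if it is loose in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that capsules $S_1$ and $S_2$ meet and are not nested. By $2$-edge-connectivity, at least two edges join $S_1\cap S_2$ to $S_1-S_2$, and at least two join it to $S_2-S_1$. So $S_1\cap S_2$ has at least four boundary edges, and $S_1\cup S_2$ has at least two. But the sum of these two numbers is at most the sum of the boundary sizes of $S_1$ and $S_2$, which is four. This proves (i).

A path between leaves that meets $S$ uses both boundary edges and one segment inside $S$. Being up-down is a condition checked at each vertex separately. So, in an up-down path between leaves in $B$, this segment can be replaced by the segment of any other up-down path through $S$. As $H$ is full, these segments cover $H[S]$, and (ii) follows.
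\end{proof}

To {\em reduce} a full graph is to remove removable capsules until none is left. The next lemma is known up to isomorphism~\cite{sem21, hub25}. We need it for individual vertices and half-edges.

\begin{lemma}
\label{reduce}
The graph obtained by reducing a full graph does not depend on the order of the removals. For a sample $A$, let $G_A$ be the graph obtained by reducing $G\ud{A}$.
\begin{enumerate}[{\rm (i)}]
\item If $\cN$ is semi-directed, then $G_A=\cN_A$. If $\cN$ is rooted and $|A|\ge3$, then $G_A$ is $\cN_{A-\{\omega\}}$ with $\omega$ attached to its root. If $A$ is a pair, then $G_A$ is a single edge.
\item If $B\subseteq A$ is a sample, then reducing $G_A\ud{B}$ gives $G_B$.
\item If half-edges $h$ and $g$ form an edge of $G_A$, then some up-down path of $G$ starts with $h$ and ends with $g$. An edge of $G\ud{A}$ with both ends in $G_A$ is an edge of $G_A$.
\end{enumerate}
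\end{lemma}

\begin{proof}
Consider two distinct removable capsules. If they are disjoint, each stays removable when the other is removed, and the two orders give the same graph. Otherwise, by Lemma~\ref{capsule}(i), they are nested, say $S_1\subset S_2$. Then $S_2$ is loose, and both boundary edges of $S_1$ lie inside $S_2$. After $S_1$ is removed, $S_2-S_1$ is a loose capsule, and removing it has the same effect as removing $S_2$ at once. Every sequence of removals is finite, so independence of the order follows from Newman's lemma~\cite{new42}.

Removing a small capsule amounts to suppressing a vertex of degree two, or to merging two parallel edges and suppressing their ends. In the semi-directed case the loose capsules are the $2$-blobs. In the rooted case they partition the proper ancestors of $\lsa(A-\{\omega\})$ other than $\omega$. Removing them leaves the path graph with $\omega$ attached, and no loose capsule appears later. If $A$ is a pair, every non-leaf vertex of $G\ud{A}$ lies in a loose capsule. This gives (i).

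For (ii), let $H'$ be obtained from a full graph $H$ by removing a removable capsule $S$. By Lemma~\ref{capsule}(ii), either $H\ud{B}$ avoids $S$ and equals $H'\ud{B}$, or $S$ is removable in $H\ud{B}$ and removing it gives $H'\ud{B}$. Hence $G_A\ud{B}$ is obtained from $(G\ud{A})\ud{B}=G\ud{B}$ by such removals, and the two graphs have the same reduction.

For (iii), each edge of $G_A$ lies on an up-down path between leaves, and this path lifts to $G$ when the removals are undone. Lastly, a removal changes only edges incident with the removed capsule.
\end{proof}

\begin{lemma}
\label{rigid}
If $\cN$ is polarised, then $G_A$ is rigid for every sample $A$.
\end{lemma}

\begin{proof}
Let $d$ be an outgoing half-edge at a vertex $v$ of $G_A$. An up-down path starting with $d$ is directed, so by Lemma~\ref{reduce}(iii) the edge of $G_A$ containing $d$ leads to a proper descendant of $v$.

An automorphism fixes the leaves and their half-edges. Let $v$ be a non-leaf vertex, and suppose that the automorphism fixes all half-edges at the proper descendants of $v$ in $G_A$. Then it fixes the outgoing half-edges at $v$, and so it fixes $v$. What remains at $v$ is either a single half-edge or two heads of different colours, and these are fixed too. The lemma follows by induction from the leaves upwards.
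\end{proof}

\section{Survival Lemmas}
\label{survive}

A vertex {\em survives} in a sample $A$ if it is a vertex of $G_A$. By Lemma~\ref{reduce}(ii), it then survives in every sample containing $A$. We first describe the ways in which a vertex can be lost. By Lemma~\ref{capsule}(i), the capsules containing a given vertex form a chain.

\begin{lemma}
\label{lost}
Let $v$ be a vertex of $H=G\ud{A}$ that does not survive in $A$. Then $v$ lies in a capsule of $H$. Moreover, either the smallest such capsule contains a vertex of degree two in $H$, or $v$ lies in a loose capsule of $H$.
\end{lemma}

\begin{proof}
Reduce $H$, and let $S_0$ be the capsule whose removal deletes $v$. Obtain $S$ from $S_0$ by undoing the earlier removals that produced the edges with both ends in $S_0$. Then $S$ is a capsule of $H$, and it is loose if $S_0$ is. If $S_0=\{v\}$, then $v$ has degree two in $H$. So we may assume that $S_0=\{u,v\}$, where $u$ and $v$ have degree three and are joined by two parallel edges.

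A capsule $S'\subseteq S$ containing $v$ contains a cycle through $v$, and every such cycle in $H[S]$ passes through $u$. Thus both boundary edges of $S$ are boundary edges of $S'$. As $S'$ has no others and $H[S]$ is connected, $S'=S$. So $S$ is the smallest capsule containing $v$.

Since $H$ has no parallel edges, $S\ne S_0$. Consider the first capsule inside $S$ to be removed. It is a capsule of $H$ properly contained in $S$, so it is not loose. It does not consist of two vertices, again because $H$ has no parallel edges. It is therefore a vertex of degree two.
\end{proof}

The next lemma is the key to Theorem~\ref{main}. It says that one additional leaf restores a lost vertex, and that the same leaf does so for all smaller samples.

\begin{lemma}
\label{key}
Let $v$ be a vertex of $G\ud{A}$ that does not survive in $A$. There is a leaf $z\in X$ such that $v$ survives in $B+z$ for every sample $B\subseteq A$ with $v$ in $G\ud{B}$.
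\end{lemma}

\begin{proof}
Put $H=G\ud{A}$, and let $S_0$ be the smallest capsule of $H$ containing $v$. Given $B$ as in the statement and a leaf $z$, write $H_B=G\ud{B}$ and $H'=G\ud{B+z}$. Lemma~\ref{capsule}(ii) gives the following.
\begin{enumerate}
\item[$(*)$] Let $S$ be a capsule of $H$ (respectively $H'$) containing $v$. Then $H_B$ contains all edges of $H$ (respectively $H'$) incident with $S$. In particular, $S$ is a capsule of $H_B$, and it is loose in $H_B$ if it was loose before.
\end{enumerate}

First suppose that $S_0$ contains a vertex $w$ of degree two in $H$. Let $d$ be the half-edge at $w$ that is missing from $H$, and choose $z$ by Lemma~\ref{extend}(i). By $(*)$, $w$ lies in $H_B$, and so $d$ lies in $H'$. Assume that a capsule $S'$ of $H'$ contains $v$. By $(*)$, both $S_0$ and $S'$ are capsules of $H_B$, so they are nested. If $S'$ is a proper subset of $S_0$, then it is a capsule of $H$, because $H$ and $H_B$ have the same edges at $S_0$. This contradicts the choice of $S_0$. Hence $w\in S'$. But then $d$ lies in $H_B\subseteq H$ by $(*)$, which is also a contradiction. So no capsule of $H'$ contains $v$, and $v$ survives in $B+z$ by Lemma~\ref{lost}.

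Now suppose that every vertex of $S_0$ has degree three in $H$. By Lemma~\ref{lost}, $v$ lies in a loose capsule $S$ of $H$. Whatever $z$ we choose, $(*)$ shows that $S_0$ is a capsule of $H'$ whose vertices all have degree three. So, by Lemma~\ref{lost}, it suffices to choose $z$ such that $v$ lies in no loose capsule of $H'$. If $S'$ is such a capsule, then $S$ and $S'$ are intersecting loose capsules of $H_B$, and hence $S'=S$. In view of $(*)$, it is therefore enough to make the following statement false:
\begin{center}
$S$ is a loose capsule of $H'$, with the same incident edges as in $H$.
\end{center}
If $S$ contains a vertex of degree two in $H$, apply Lemma~\ref{extend}(i) to its missing half-edge. Otherwise $S$ is a capsule of $G$. If $\cN$ is semi-directed, it has no $2$-blobs, so some boundary edge $e$ of $S$ is not a cut-edge of $G$. By $(*)$, $e$ lies in $H_B$, and Lemma~\ref{extend}(ii) provides $z$. If $\cN$ is rooted, let $e$ be an arc directed out of $S$. The vertex that $e$ enters is not the root, and so it is not a stable ancestor of $X$. Hence some leaf $z$ is reached from $\omega$ by a directed path avoiding $e$, and $e$ does not separate $\omega$ from $z$ in $H'$. In each case $z$ is independent of $B$.
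\end{proof}

Two triples are {\em adjacent} if their union is a quadruple.

\begin{lemma}
\label{link}
Suppose that $G$ has at least four leaves.
\begin{enumerate}[{\rm (i)}]
\item Every edge $e$ of $G$ is an edge of $G_A$ for some quadruple $A$ such that each end of $e$ survives in a triple contained in $A$.
\item For every non-leaf vertex $v$, the triples in which $v$ survives form a non-empty set that is connected under adjacency.
\end{enumerate}
\end{lemma}

\begin{proof}
No non-leaf vertex survives in a pair. So, by Lemma~\ref{key}, if a non-leaf vertex lies in $G\ud{P}$ for a pair $P$, then it survives in some triple $P+z$.

For (i), Lemma~\ref{core} shows that $e$ lies in $G\ud{P}$ for some pair $P$. An end of $e$ that is a leaf belongs to $P$. So the two ends survive in triples $P+z$ and $P+z'$. Let $A$ be a quadruple containing both, and apply Lemma~\ref{reduce}(iii).

For (ii), let $\cP$ be the set of pairs $P$ with $v$ in $G\ud{P}$. Every triple in which $v$ survives contains a member of $\cP$. For each $P\in\cP$, the triples that contain $P$ and in which $v$ survives form a non-empty set $\Gamma_P$, and they are pairwise adjacent. Let $P,Q\in\cP$ be distinct and intersecting. If $v$ survives in the triple $P\cup Q$, then this triple belongs to both $\Gamma_P$ and $\Gamma_Q$. If not, Lemma~\ref{key} gives one leaf $z$ with $P+z\in\Gamma_P$ and $Q+z\in\Gamma_Q$, and these triples are adjacent.

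It remains to show that any two members of $\cP$ are joined by a sequence in $\cP$ in which consecutive members intersect. In the rooted case all pairs contain $\omega$. In the semi-directed case, put two leaves in the same class if they have the same highest stable ancestor other than the root. Leaves in different classes have the root as their lowest stable ancestor, and there are at least two classes by recoverability. By Lemma~\ref{core}, every member of $\cP$ contains a descendant of $v$, and $\{x,y\}\in\cP$ whenever $x$ is a descendant of $v$ and $y$ is in a different class. So two distinct leaf descendants $x$ and $x'$ of $v$ are linked by $\{x,x'\}$ if they are in different classes, and otherwise by $\{x,y\}$ and $\{x',y\}$ for any $y$ in another class.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{proof}

The proof uses the familiar principle that locally defined isomorphisms fit together when they are unique. Lemma~\ref{link} allows us to apply it to vertices and half-edges. An edge of a subnetwork may stand for a long path, however, so we also need a way to recognise the true edges.

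For a half-edge $h$ of $G$, let $h^*$ be the other half of its edge. Define a directed graph $D(G)$ with two nodes $h^+$ and $h^-$ for each half-edge $h$, to be read as ``leave by $h$'' and ``arrive by $h$''. Its arcs are
\begin{enumerate}[{\rm (a)}]
\item $h^+\to (h^*)^-$ for every half-edge $h$, and
\item $h^-\to g^+$ whenever $h$ and $g$ are distinct half-edges at the same vertex and are not both heads.
\end{enumerate}
An up-down path starting with $h$ and ending with $g$ gives a directed path from $h^+$ to $g^-$. Conversely, a directed walk in $D(G)$ gives a walk in $G$, or in its rooting, that traverses all later arcs forwards once it has traversed one arc forwards. A closed walk of this kind would go entirely forwards or entirely backwards. Hence $D(G)$ is acyclic, and reachability is a partial order on its nodes. Since $h^+$ has only one out-neighbour,
\begin{equation}
\label{least}
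\text{$(h^*)^-$ is the least node strictly after $h^+$ in this order.}
\end{equation}

\begin{proof}[Proof of the encoding statements in Theorem~\ref{main}]
By Lemma~\ref{rigid}, polarised networks satisfy the hypothesis of (i). So suppose that $G_T$ is rigid for every triple $T$. Let $\cN'$ be a coloured network of the same kind with the same $k$-nets, and let $G'$ be its graph. For each quadruple $A$, choose an isomorphism $\psi_A:G_A\to G'_A$. By Lemma~\ref{reduce}(ii), it restricts to an isomorphism $G_T\to G'_T$ for each triple $T\subset A$. As $G_T$ is rigid, there is only one such isomorphism, and we call it $\varphi_T$.

Let $h$ be a half-edge of $G$ at a non-leaf vertex $v$. Choose a triple $T$ in which $v$ survives, and set $\varphi(v)=\varphi_T(v)$ and $\varphi(h)=\varphi_T(h)$. Two adjacent triples $T$ and $T'$ give the same values, since both agree with $\psi_{T\cup T'}$. So $\varphi$ is well defined by Lemma~\ref{link}(ii). Let $\varphi$ fix each leaf and match its half-edge in $G$ with its half-edge in $G'$. The same construction applied to the maps $\varphi_T^{-1}$ gives an inverse of $\varphi$. Thus $\varphi$ is a bijection on vertices and half-edges that preserves incidence, heads, colours and, in the rooted case, directions.

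It remains to show that $\varphi(h^*)=\varphi(h)^*$ for all $h$. The map $\varphi$ induces a bijection from the nodes of $D(G)$ to those of $D(G')$ that preserves the arcs of type (b). Consider an arc $h^+\to(h^*)^-$, and let $A$ be the quadruple given by Lemma~\ref{link}(i) for the edge $\{h,h^*\}$. Then $\varphi$ agrees with $\psi_A$ on $h$ and $h^*$, and so $\varphi(h)$ and $\varphi(h^*)$ form an edge of $G'_A$. By Lemma~\ref{reduce}(iii), there is a directed path from $\varphi(h)^+$ to $\varphi(h^*)^-$ in $D(G')$. Hence $\varphi$ preserves reachability, and by symmetry so does $\varphi^{-1}$. Now (\ref{least}) gives $\varphi(h^*)=\varphi(h)^*$. Therefore $G\cong G'$, and so $\cN\cong\cN'$.
\end{proof}

\subsection{Algorithm}

The input is a copy $R_A$ of $G_A$ for each quadruple $A$. Only the leaves of these copies are labelled. The algorithm {\sc Glue} proceeds as follows.

\begin{enumerate}[1.]
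\item For each quadruple $A$ and each triple $T\subset A$, reduce $R_A\ud{T}$. Call a vertex or half-edge of $R_A$ {\em active} if it remains in at least one of these graphs.
\item For each triple $T$, find the isomorphism from one of the resulting copies of $G_T$ to each of the others. Identify active vertices and active half-edges that correspond under these isomorphisms, and take the transitive closure.
\item Form a directed graph $D$ with nodes $h^+$ and $h^-$ for each resulting class $h$ of half-edges. Include the arcs of type (b). Include $h^+\to g^-$ whenever representatives of $h$ and $g$ form an edge of some $R_A$.
\item Sort $D$ topologically. Join each class $h$ to the class $g$ for which $g^-$ is the earliest out-neighbour of $h^+$. Return the resulting graph, deleting $\omega$ in the rooted case.
\end{enumerate}

\begin{proof}[Proof of the algorithmic statements in Theorem~\ref{main}]
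By rigidity, Step~2 identifies only copies of the same vertex or half-edge of $G$. By Lemma~\ref{link}(ii), every vertex and half-edge has an active copy, and all its active copies are identified. So $D$ and $D(G)$ have the same nodes. Every arc of $D(G)$ is an arc of $D$ by Lemma~\ref{link}(i), and every arc of $D$ corresponds to a directed path of $D(G)$ by Lemma~\ref{reduce}(iii). Thus the two graphs have the same reachability order, and (\ref{least}) shows that Step~4 joins each $h$ to $h^*$.

Step~1 takes polynomial time by Lemma~\ref{core}. In the semi-directed case, a rooting of $R_A$ can be found by trying each edge as the position of the root. The isomorphisms in Step~2 are between coloured graphs of maximum degree three, and they can be found in polynomial time by Luks's algorithm~\cite{luk82}. Forming the classes and carrying out Steps~3 and~4 takes time linear in the size of the input.

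Now let $\cN$ be rooted and polarised. Each trinet is restricted to three binets. Each restriction takes linear time: find the ancestors of the two leaves, find the loose capsules from the cut-edges, and then remove small capsules using a work list. Each isomorphism in Step~2 is found in linear time by working upwards from the leaves, as in the proof of Lemma~\ref{rigid}. So {\sc Glue} runs in time linear in the total size of the trinets, which is $O(|X|^3|V|)$.
\end{proof}

Running {\sc Glue} and checking its output also decides, in polynomial time, whether a given complete set of polarised trinets or quarnets comes from a network. We show next that this is very different without colours.

\section{Proof of Theorem~\ref{hard}}
\label{hardproof}

From now on networks are rooted and uncoloured, and we fix $m\ge3$. The construction hides a parity around a cycle, in the spirit of Cai, F\"urer and Immerman~\cite{cai92}. Four such parities are then exposed in a single $m$-net, but only up to a permutation.

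\subsection{Exact-one systems}

An {\em exact-one system} consists of a set $W$ of variables and a set of {\em constraints}, each an ordered list of four distinct variables. A {\em solution} is a map $\alpha:W\to\{0,1\}$ that gives the value $1$ to exactly one variable of each constraint.

\begin{lemma}
\label{circuit}
From a Boolean circuit one can construct, in polynomial time, an exact-one system whose solutions correspond bijectively to the satisfying inputs. The solution corresponding to a given input is computable in polynomial time.
\end{lemma}

\begin{proof}
We may assume that all gates are NAND gates. Take variables $t,z_1,z_2,z_3,z_4$, with four constraints, each consisting of $t$ and three of the $z_i$. These force the $z_i$ to be equal, and so force $z_i=0$ and $t=1$. Take a variable for each input and each gate. For a gate $g$ with inputs $a$ and $b$, add new variables $p_{00},p_{01},p_{10},p_{11}$ and the constraints
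$$(p_{00},p_{01},p_{10},p_{11}),\quad (p_{00},p_{01},a,z_1),\quad (p_{00},p_{10},b,z_1),\quad (p_{11},g,z_1,z_2).$$
These hold exactly when $p_{ab}$ is the only new variable equal to $1$ and $g=1-ab$. Finally, add $(g,z_1,z_2,z_3)$ for the output gate $g$.
\end{proof}

\subsection{The networks}

Trees in this section are rooted and binary, and we call their leaves {\em tips}. We write $(T_1,T_2)$ for the tree whose two maximal proper subtrees are $T_1$ and $T_2$. A {\em cherry} is a pair of tips with the same parent.

Let $R$ be a tree whose tips are partitioned into non-empty sets $\Sigma_y$, $y\in X$, and let $B_y$ be a tree with tip set $\Sigma_y$. The {\em join} of $R$ and the trees $B_y$ is formed as follows. Reverse the arcs of each $B_y$, attach the leaf $y$ below its former root, identify its tips with the corresponding tips of $R$, and suppress all these tips. Each tip becomes an arc, called a {\em strand}, and the internal vertices of $B_y$ become reticulations.

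A network is a join exactly when it has no arc from a reticulation to a tree vertex. Isomorphisms between joins map strands to strands and preserve all the trees. For $A\subseteq X$ with $|A|\ge 2$, let $R|A$ be the restriction of $R$ to $\bigcup_{y\in A}\Sigma_y$. The vertex $\lsa(A)$ is the lowest common ancestor in $R$ of these tips. So the network exhibited on $A$ is the join of $R|A$ and the trees $B_y$, $y\in A$, unless $R|A$ shares a cherry with one of these $B_y$. In that case there are parallel arcs, and a reticulation above $y$ is lost.

Fix an exact-one system. The leaf set $X$ consists of
\begin{itemize}
\item a special leaf $o$,
\item a set $Q_v=\{q_{v,j}:j\in\ZZ_{2m}\}$ for each variable $v$, and
\item a set $X_c=\{x_{c,i}:i\in\ZZ_m\}$ for each constraint $c$.
\end{itemize}
For each variable $v$, define a graph $F_v$ on the union of $Q_v$ and the sets $X_c$ with $v\in c$. It consists of a cycle on $Q_v$ and a cycle on each of these $X_c$, all in the order of their indices, together with the edges from $x_{c,i}$ to $q_{v,2i-1}$, $q_{v,2i}$ and $q_{v,2i+1}$. A {\em face} is a triangle of $F_v$ that meets $Q_v$.

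Let $E$ be the disjoint union of the edge sets of the graphs $F_v$. A {\em signing} is a map $\sigma:E\to\ZZ_2$. The {\em parity} of a cycle is the sum of $\sigma$ over its edges, and accordingly the cycle is {\em even} or {\em odd}. For $v\in c$, let $E_{c,v}$ be the set of edges of $F_v$ that meet $X_c$. The sets $E_{c,v}$ are pairwise disjoint, and the indices $i$ and $j$ identify any two of them with each other.

We now define a join $\cN_\sigma$ for each signing $\sigma$. An edge $e\in E$ with ends $y$ and $y'$ contributes five strands: a strand $e_o$ in $\Sigma_o$, strands $e_y^0,e_y^1$ in $\Sigma_y$, and strands $e_{y'}^0,e_{y'}^1$ in $\Sigma_{y'}$.

{\em The upper tree.} Fix a tree $U$ with tip set $E$ that has, for each constraint $c=(v_1,v_2,v_3,v_4)$, a pendant subtree
$$\big((U_{c,v_1},U_{c,v_2}),(U_{c,v_3},U_{c,v_4})\big).$$
Here $U_{c,v}$ has tip set $E_{c,v}$, and the four trees are equal under the identification of these sets. Obtain $R_\sigma$ from $U$ by replacing each tip $e=yy'$ with the tree
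\begin{equation}
\label{site}
\Big(e_o,\ \big((e_y^0,e_{y'}^{\sigma(e)}),\,(e_y^1,e_{y'}^{1+\sigma(e)})\big)\Big).
\end{equation}

{\em The lower trees.} For each vertex $y$ of $F_v$, fix a tree on the edges of $F_v$ at $y$. If $y\in X_c$, use the same tree for all four variables of $c$. For $s\in\ZZ_2$, replacing each tip $e$ with $e_y^s$ gives a tree $B^s_{y,v}$, which we call a {\em sheet}. Put $B_{y,v}=(B^0_{y,v},B^1_{y,v})$. If $y\in Q_v$, let $B_y=B_{y,v}$. If $y\in X_c$, where $c=(v_1,v_2,v_3,v_4)$, let
$$B_y=\big((B_{y,v_1},B_{y,v_2}),(B_{y,v_3},B_{y,v_4})\big).$$
Finally, let $B_o$ be a tree on the strands $e_o$ that has only one cherry, chosen so that it does not correspond to a cherry of $U$.

Let $\cN_\sigma$ be the join of $R_\sigma$ and the trees $B_y$, and write $\cN_0$ for the case $\sigma=0$. We denote by $F_v[A]$ the subgraph of $F_v$ induced by those of its vertices that lie in $A$.

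\begin{lemma}
\label{signs}
Let $\sigma$ and $\tau$ be signings, and let $A\subseteq X$ with $|A|\ge2$.
\begin{enumerate}[{\rm (i)}]
\item $\cN_\sigma$ is a network, and $(\cN_\sigma)_A$ is the join of $R_\sigma|A$ and the trees $B_y$, $y\in A$.
\item If every cycle of every $F_v[A]$ has the same parity under $\sigma$ and $\tau$, then $(\cN_\sigma)_A\cong(\cN_\tau)_A$.
\item Suppose that $o\notin A$ and that each $F_v[A]$ is a forest or a cycle. If $(\cN_\sigma)_A\cong(\cN_\tau)_A$, then the number of these graphs that are odd cycles is the same under $\sigma$ and $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\ne o$, a cherry of $B_y$ lies within a sheet, so its two strands come from different edges. But in $R_\sigma|A$ the strand $e_y^s$ is closer to $e_y^{1+s}$ than to any strand from another edge. The cherry of $B_o$ is not a cherry of the restriction of $R_\sigma$ to $\Sigma_o$, so it is not a cherry of $R_\sigma|A$ either. This proves (i).

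The tree $R_\sigma|A$ depends only on the signs of the edges with both ends in $A$. Exchanging the two sheets of $B_{y,v}$ is a symmetry of $B_y$. It changes $\sigma$ by {\em switching} at $y$ in $F_v$, that is, by adding $1$ on every edge of $F_v$ at $y$. Two signings of a graph with the same cycle parities differ by a sequence of switchings~\cite{zas82}, and (ii) follows.

For (iii), form a graph whose vertices are the sheets of the leaves in $A$. Join two sheets once for each cherry of $R_\sigma|A$ that consists of a strand from each, provided the sheets belong to different leaves. The sheets are the subtrees of $B_y$ rooted at depth one (if $y$ is in some $Q_v$) or three (if $y$ is in some $X_c$). So, up to isomorphism, this graph is determined by $(\cN_\sigma)_A$. By (\ref{site}), it is the disjoint union of the double covers of the graphs $F_v[A]$ defined by $\sigma$. The double cover of a tree or an even cycle has two components, and that of an odd cycle has one. Counting components gives (iii).
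\end{proof}

Place $q_{v,j}$ at position $j$ and $x_{c,i}$ at position $2i$ on a circle of length $2m$, and let each edge follow the shorter arc between its ends. Edges within a set $X_c$ have length two, and all other edges have length at most one. For $\alpha:W\to\{0,1\}$, define a signing $\sigma_\alpha$ by giving an edge of $F_v$ the sign $\alpha(v)$ if it passes over the point $-\frac12$, and the sign $0$ otherwise.

\begin{lemma}
\label{wind}
\begin{enumerate}[{\rm (i)}]
\item Under $\sigma_\alpha$, the cycles of $F_v$ on $Q_v$ and on the sets $X_c$ have parity $\alpha(v)$. Every other cycle of $F_v$ with at most $m$ edges is even.
\item If every face is even under $\sigma$, then $\cN_\sigma\cong\cN_{\sigma_\alpha}$ for some $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The parity of a cycle of $F_v$ under $\sigma_\alpha$ is $\alpha(v)$ times its winding number, modulo $2$. The cycles on $Q_v$ and $X_c$ wind once. A cycle with non-zero winding number has total length at least $2m$. If it has at most $m$ edges, then all of them have length two, and it is the cycle on some $X_c$. This proves (i).

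For (ii), let $\alpha(v)$ be the parity under $\sigma$ of the cycle on $Q_v$. Under $\tau=\sigma+\sigma_\alpha$, these cycles and all faces are even. After switching, we may assume that $\tau$ vanishes on the cycle on $Q_v$ and on each edge $x_{c,i}q_{v,2i}$. The faces $x_{c,i}q_{v,2i}q_{v,2i\pm1}$ force $\tau$ to vanish on the edges $x_{c,i}q_{v,2i\pm1}$. The faces $x_{c,i}x_{c,i+1}q_{v,2i+1}$ then force it to vanish on the remaining edges. So every cycle is even under $\tau$, and Lemma~\ref{signs}(ii) applies with $A=X$.
\end{proof}

\subsection{The reduction}

We prescribe a network $\cK_A$ on each $m$-element subset $A$ of $X$. If $A$ is not one of the sets $X_c$, let $\cK_A=(\cN_0)_A$. If $A=X_c$, let $\cK_A=(\cN_{\sigma_\beta})_A$, where $\beta$ is $1$ on the first variable of $c$ and $0$ elsewhere. As $m$ is fixed, these networks can be constructed in polynomial time.

\begin{lemma}
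\label{bijection}
The map $\alpha\mapsto\cN_{\sigma_\alpha}$ is a bijection from the solutions of the system to the isomorphism classes of networks on $X$ whose $m$-nets are the networks $\cK_A$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a solution. If $A$ is not one of the sets $X_c$, then $(\cN_{\sigma_\alpha})_A\cong\cK_A$ by Lemmas~\ref{wind}(i) and~\ref{signs}(ii). Let $A=X_c$, where $c=(v_1,v_2,v_3,v_4)$. Some symmetry of the tree $((v_1,v_2),(v_3,v_4))$ takes the one variable with value $1$ to $v_1$. Apply it simultaneously to the pendant subtree of $U$ belonging to $c$ and to the trees $B_y$, $y\in X_c$. This gives $(\cN_{\sigma_\alpha})_A\cong\cK_A$. Different solutions give non-isomorphic networks, by Lemma~\ref{signs}(iii) with $A=Q_v$.

Conversely, let $\cN$ be any network whose $m$-nets are the $\cK_A$. By Lemma~\ref{reduce}(ii), each trinet of $\cN$ is isomorphic to a trinet of some $\cN_\sigma$. Moreover, $\cN_A\cong(\cN_0)_A$ whenever $2\le|A|\le3$ and $A$ is not contained in any $X_c$. We proceed in four steps.

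{\em Step 1: $\cN$ is a join.} By Lemma~\ref{link}(i), an arc of $\cN$ from a reticulation to a tree vertex would appear as such an arc in a trinet. By Lemma~\ref{signs}(i), no trinet has one. So $\cN$ is the join of some trees $R'$ and $B'_y$, $y\in X$.

{\em Step 2: each $\cN_A$ is the join of $R'|A$ and the trees $B'_y$, $y\in A$.} Let $r$ be a reticulation above $y$. By Lemma~\ref{key}, applied to the pair $\{\omega,y\}$, it is a vertex of $\cN_{\{y,z\}}$ for some $z$. Let $z'\ne y$, and consider a trinet of $\cN$ whose leaves include $y$, $z$ and $z'$. It contains $r$. By Lemma~\ref{signs}(i), none of its reticulations above $y$ is lost on restricting to $\{y,z'\}$. So $r$ is a vertex of $\cN_{\{y,z'\}}$ for every $z'$, and hence of $\cN_A$ whenever $y\in A$ and $|A|\ge2$. The claim follows.

{\em Step 3: $\cN\cong\cN_\sigma$ for some $\sigma$.} The only non-trivial symmetry of $B_o$ is the transposition of its cherry, and this is not a symmetry of $U$. So there is a unique way to name the strands of $o$ in $\cN$ such that $B'_o=B_o$ and $R'$ restricts to $U$ on them. Every isomorphism $\cN_A\to(\cN_0)_A$ with $o\in A$ respects these names.

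For each $y\ne o$, name the strands of $y$ using an isomorphism $\cN_{\{y,o\}}\to(\cN_0)_{\{y,o\}}$. Then $B'_y=B_y$. Also, in $R'$, each strand $e_y^s$ branches off the pendant arc of $U$ leading to $e_o$. Hence $R'$ is obtained from $U$ by replacing each tip $e=yy'$ with a tree on its five strands. As $\cN_{\{y,y',o\}}\cong(\cN_0)_{\{y,y',o\}}$, this tree has the form $(e_o,(T_1,T_2))$, where each of $T_1$ and $T_2$ is a cherry consisting of a strand of $y$ and a strand of $y'$. So it is the tree (\ref{site}) for some value $\sigma(e)$.

{\em Step 4: the signing comes from a solution.} If $A$ is the vertex set of a face of $F_v$, then $(\cN_\sigma)_A\cong(\cN_0)_A$, and every other graph $F_w[A]$ has at most two vertices. So the face is even, by Lemma~\ref{signs}(iii). By Lemma~\ref{wind}(ii), $\cN\cong\cN_{\sigma_\alpha}$ for some $\alpha$. Finally, Lemmas~\ref{signs}(iii) and~\ref{wind}(i) with $A=X_c$ show that $\alpha$ gives the value $1$ to exactly one variable of $c$.
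\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
By Lemma~\ref{link}, a network has no more vertices than its $m$-nets have in total. So the decision problem in (i) is in NP: guess the network and the isomorphisms. In the same way, failure of encoding is certified by a second network, whose non-isomorphism to the first can be checked in polynomial time~\cite{luk82}. So the problem in (ii) is in coNP.

Lemmas~\ref{circuit} and~\ref{bijection} give a reduction from circuit satisfiability that preserves the number of solutions, and (i) follows. For (ii), given a circuit $C(w)$, form the circuit
$$C'(s,w)=\big(s\wedge C(w)\big)\vee\big(\neg s\wedge(w=0)\big).$$
The zero input satisfies $C'$, and it is the only satisfying input exactly when $C$ is unsatisfiable. Let $\alpha$ be the corresponding solution of the exact-one system for $C'$. By Lemma~\ref{bijection}, $\cN_{\sigma_\alpha}$ is encoded by its $m$-nets if and only if $C$ is unsatisfiable.
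\end{proof}

\section{Proof of Theorem~\ref{orchard}}
\label{orchardproof}

We use a characterisation due to van Iersel et al.~\cite{ier22b}. A rooted binary network is orchard if and only if there is a real-valued labelling $t$ of its vertices such that
\begin{enumerate}[{\rm (a)}]
\item $t(u)\le t(v)$ for every arc $(u,v)$, with equality only if $v$ is a reticulation;
\item every non-leaf vertex has a child with a strictly larger label; and
\item every reticulation has exactly one parent with the same label as its own.
\end{enumerate}
Call an arc {\em horizontal} if its ends have equal labels. Orchard networks are automatically recoverable~\cite{sem21}.

\begin{lemma}
\label{size}
Consider a set of trinets with $L$ vertices in total, whose leaf sets have union $X$. If some orchard network on $X$ exhibits all of them, then one with at most $|X|^2+L$ reticulations does.
\end{lemma}

\begin{proof}
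Let $\cN$ be such a network with as few reticulations as possible, and let $t$ be a labelling as above. Write $C(u)$ for the set of leaf descendants of $u$. Each reticulation $r$ is entered by one horizontal arc $(p,r)$. By (b), $p$ has another child $c$, and $t(c)>t(r)$. The other parent of $r$ has a smaller label than $p$, so $p$ is not the root.

The non-horizontal arcs form a spanning tree with leaf set $X$. This tree is covered by $|X|$ paths from the root, and along each of them the set $C(u)$ shrinks fewer than $|X|$ times. So $C(r)\not\subseteq C(c)$ for at most $|X|^2$ reticulations $r$. Also, at most $L$ reticulations appear in the networks $\cN_T$, where $T$ ranges over the leaf sets of the given trinets. If the lemma fails, we can therefore choose $r$ with $C(r)\subseteq C(c)$ that appears in no $\cN_T$.

Delete $(p,r)$ and suppress $p$ and $r$. The other arcs at $p$ and $r$ are not horizontal, so (a)--(c) still hold, and (c) rules out parallel arcs. The result is an orchard network with fewer reticulations. We obtain a contradiction by showing that each $\cN_T$ is unchanged.

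This is clear if $T\cap C(r)=\emptyset$. Otherwise $T$ meets $C(c)$ as well, so $p$ and $r$ have degree three in $H=G\ud{T+\omega}$. Reduce $H$, and consider the first removal that deletes $p$ or $r$. If the capsule is small, it consists of two parallel arcs, and these either both leave $p$ or both enter $r$. One of them is then $(p,r)$, and the other represents a directed path from $p$ through $c$ to $r$. This is impossible, as $t(c)>t(r)$. So the capsule is loose. Since $(p,r)$ lies on a cycle of $H$, the capsule contains both $p$ and $r$, and hence both are proper ancestors of $\lsa(T)$. The deletion therefore changes neither $\lsa(T)$ nor the path graph on $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orchard}]
By Lemma~\ref{size}, a certificate of polynomial size consists of a network, a sequence of operations showing that it is orchard, and the required isomorphisms. So the problem is in NP.

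For hardness, use the construction of Section~\ref{hardproof} with $m=3$. The arcs entering reticulations of $\cN_\sigma$ are the strands and the internal arcs of the trees $B_y$, so they have the same names for all $\sigma$. Obtain $\cN^+_\sigma$ by subdividing each such arc $f$ and attaching a new leaf $w_f$. This network is tree-child, and hence orchard, and it exhibits $\cN_\sigma$ on $X$. For each $f$, choose $y\in X-\{o\}$ such that $f$ lies above $y$ or above $o$. The trinet of $\cN^+_\sigma$ on $\{w_f,y,o\}$ is $(\cN_\sigma)_{\{y,o\}}$ with $w_f$ attached to $f$. It does not depend on $\sigma$. Take these trinets, together with all the trinets $\cK_A$, as the input.

If $\alpha$ is a solution of the exact-one system, then $\cN^+_{\sigma_\alpha}$ exhibits every input trinet. Conversely, if a network $\cN$ exhibits every input trinet, then the trinets of $\cN_X$ are the $\cK_A$, and the system has a solution by Lemma~\ref{bijection}.
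\end{proof}

The same reduction proves NP-hardness for every class of rooted networks that contains the tree-child networks.

We close with two questions. Theorem~\ref{main} uses a complete and correct set of subnetworks, while {\sc Glue} may meet each vertex and edge many times. How many missing or erroneous polarised trinets can be tolerated? Also, our hardness proof is for rooted networks only. Does Theorem~\ref{hard} hold for uncoloured semi-directed networks and their quarnets?

\end{document}
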